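\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L}

\title{A Short Proof of Global Existence for the 2D Compressible
Navier--Stokes System in Bounded Domains with Large Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider barotropic compressible flow with constant shear viscosity and bulk
viscosity $\rho^\beta$ in a bounded simply connected planar domain, under slip
boundary conditions. Fan, Li and Li proved that large data with vacuum give rise
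to global strong and weak solutions when $\beta>4/3$. We give a short proof of
their theorems, valid for all $\beta>1$. The density is bounded by means of the
energy identity and Hoff's two estimates alone. No higher integrability of the
density, commutator, Green's function or conformal mapping is used. The main
observation is that the maximum of the density is decided in a short time window,
on which the energy already controls the pressure.
\end{abstract}

\section{Introduction and main results}

Let $\Om\subset\mathbb R^2$ be a bounded simply connected domain of class
$C^{2,1}$, with outer unit normal $n$. We are concerned with the system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla((\mu+\lambda)\dv u)
\end{cases}
\end{equation}
for the density $\rho\ge0$ and the velocity $u$. Here $\mu>0$ is a constant,
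$P=a\rho^\gamma$ and $\lambda=b\rho^\beta$. The positive numbers $a,b$ affect only
the constants below, so we take $a=b=1$. The initial and boundary conditions are
\begin{gather}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0,\label{ic}\\
u\cdot n=0,\qquad \curl u=0\qquad\text{on }\partial\Om.\label{bc}
\end{gather}

For constant viscosities, global solutions are known near equilibrium
\cite{MN,Hoff}, for small energy with vacuum \cite{HLX,CL}, and for large data in
the weak sense \cite{Lions,FNP}. Vaigant and Kazhikhov \cite{VK} found that the law
$\lambda=\rho^\beta$ with $\beta>3$ gives global strong solutions for large data in
a rectangle; see also \cite{Per,JWX}. Huang and Li \cite{HL,HL2} reached
$\beta>4/3$ on the torus and in the plane. Fan, Li and Li \cite{FLL} obtained the
same range for \eqref{ns}--\eqref{bc}, by pulling back the Green's function of the
disc with a conformal map.

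The closest work to ours is that of Fan, Jiang, Li and L\"u \cite{FJLL,FJLL2}, who
recently reached $\beta>1$. In bounded domains \cite{FJLL} they avoid conformal
maps. They first bound an Orlicz moment of the density, using a commutator estimate
for the Neumann problem and Trudinger's inequality. They then prove logarithmic
energy estimates, using elliptic inequalities with explicit dependence on the
Lebesgue exponent. The case $\beta=1$ has since been settled on the torus
\cite{FHL} and in the plane \cite{LLY}. These two proofs also begin with a moment
bound for the density, obtained from a commutator. Our purpose is to show that for
$\beta>1$ this whole first stage can be omitted, and the rest shortened.

We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\Om)$ and $\int$ for the integral
over $\Om$. We set $H^1_n=\{v\in H^1: v\cdot n=0\text{ on }\partial\Om\}$,
$\nabla^\perp=(\partial_2,-\partial_1)$, $\curl v=\nabla^\perp\cdot v$ and
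$\dot f=f_t+u\cdot\nabla f$. The total viscosity, the effective viscous flux and
the vorticity are
\[
\nu=2\mu+\lambda,\qquad F=\nu\dv u-P,\qquad \omega=\curl u .
\]

\begin{definition}
A weak solution satisfies \eqref{ns} in the sense of distributions. It is strong if
the derivatives in \eqref{ns} are functions and the equations hold almost
everywhere.
\end{definition}

\begin{theorem}\label{th1}
Let $\beta>1$, $\gamma>1$, $q>2$, $0\le\rho_0\in W^{1,q}$ and $u_0\in H^1_n$. Then
\eqref{ns}--\eqref{bc} has a unique strong solution on $\Om\times(0,\infty)$ such
that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
u\in L^\infty(0,T;H^1)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\quad
\sqrt t\,u_t\in L^2(0,T;H^1),\\
\rho u\in C([0,T];L^2),\quad \sqrt\rho\,u_t\in L^2(0,T;L^2).
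\end{cases}
\end{equation}
The density is bounded on $\Om\times(0,\infty)$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\beta>1$, $\gamma>1$, $0\le\rho_0\in L^\infty$ and $u_0\in H^1_n$. Then
\eqref{ns}--\eqref{bc} has a global weak solution such that, for
$0<\tau<T<\infty$ and $1\le r<\infty$,
\begin{equation}\label{wclass}
\begin{cases}
\rho\in L^\infty(0,T;L^\infty)\cap C([0,T];L^r),\quad u\in L^\infty(0,T;H^1),\\
u_t\in L^2(\tau,T;L^2),\quad \nabla u\in L^\infty(\tau,T;L^r),\\
F,\ \omega\in L^2(0,T;H^1)\cap L^{3/2}(0,T;L^\infty).
\end{cases}
\end{equation}
Moreover $\rho\ge C^{-1}\inf\rho_0$ on $\Om\times(0,T)$, where $C$ depends only on
$\Om,T,\mu,\beta,\gamma,\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$.
\end{theorem}

\begin{remark}
For $\beta>4/3$ these are Theorems 1.1 and 1.2 of \cite{FLL}. The range $\beta>1$
is due to \cite{FJLL}, and the contribution here is the proof. We do not treat the
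more general viscosities, domains and friction laws of \cite{FJLL}, nor the
endpoint $\beta=1$.
\end{remark}

Let us explain the argument. With $\theta(\rho)=2\mu\log\rho+\rho^\beta/\beta$, the
continuity equation reads
\begin{equation}\label{theta}
(\partial_t+u\cdot\nabla)\theta(\rho)+P=-F .
\end{equation}
Let $R$ be the maximal density and put $K=R^{(\gamma-\beta)_+}$. Follow a particle
during the last $1/K$ units of time before its density reaches $R$. Either the
density climbs from $R/2$ to $R$, or it stays above $R/2$ against the pressure. In
both cases \eqref{theta} shows that the integral of $\|F\|_\infty$ over this window
is at least $cR^{\min\{\beta,\gamma\}}$. We bound the same integral by
$C_\varepsilon R^{1+\varepsilon}$, using two observations.

First, the pressure enters the estimate for $\nabla u$ through $\int P^2/\nu$. The
energy bounds this quantity by $CK$, so its integral over the window is bounded.
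This replaces the moment bounds for the density.

Second, the cubic terms in Hoff's first estimate need not be estimated with any
care. We bound them all by taking $F$ and $\omega$ out in $L^\infty$. The window
integral $\Phi$ of $\|(F,\omega)\|_\infty$ then appears on the right-hand side, and
interpolation gives $\Phi\le CR^{1/2+\kappa\eta}\Phi^{1/2+\eta}$ for all small
$\eta$, with $\kappa$ fixed. In particular, no cancellation in $\det\nabla u$ is
needed, and the density bound uses elliptic estimates only in $L^2$ and $L^4$. What
remains are Hoff's two estimates, which are needed for \eqref{class} in any case.

Several ingredients are borrowed. The estimates for $\dot u$ go back to Hoff
\cite{Hoff}, and the boundary correction of $\dot u$ to Cai and Li \cite{CL}.
Logarithmic forms of the first estimate appear in \cite{Des,Per,HL}. Taking the
logarithm in the second estimate as well, and interpolating so that its large
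constant occurs only to a small power, is the method of \cite{FJLL,FJLL2}. The
pressure is used as a damping term in \cite{HL,FLW}. Li, Liang and Ye \cite{LLY}
add a power of the density level to the flux energy and follow a particle from
half that level, although they control the pressure by moment bounds.

Section \ref{s2} collects standard tools. Section \ref{s3} contains the new
argument. Sections \ref{s4} and \ref{s5} complete the proofs along the usual lines
\cite{HL,FLL}. We include the routine steps, so that nothing is quoted from the
large-data theory.

\section{Preliminaries}\label{s2}

Put $\cL v=(\dv v,\curl v)$. Part (i) of the next lemma is the $W^{k+2,r}$ theory
of the Neumann and Dirichlet problems \cite[Sections 2.4--2.5]{Gri}, applied to
$v=\nabla\phi+\nabla^\perp\chi$. Part (ii) is the boundedness of the Helmholtz
projection in $L^r$ \cite{SS}.

\begin{lemma}\label{ell}
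Let $1<r<\infty$ and $k\in\{0,1\}$.

{\rm(i)} The map $\cL$ is an isomorphism from
$\{v\in W^{k+1,r}:v\cdot n=0\text{ on }\partial\Om\}$ onto
$\{(f,g)\in W^{k,r}:\int f=0\}$.

{\rm(ii)} If $f\in W^{1,r}$ and $g\in W^{1,r}_0$, then
$\|\nabla f\|_r+\|\nabla g\|_r\le C\|\nabla f+\nabla^\perp g\|_r$.
\end{lemma}

We also use the Sobolev inequality (\cite{Oz}, after extension to $\mathbb R^2$)
\begin{equation}\label{sob}
\|f\|_r\le C\sqrt r\,\|f\|_2^{2/r}\|f\|_{H^1}^{1-2/r},\qquad 2\le r<\infty,
\end{equation}
where $C$ depends only on $\Om$.

\begin{lemma}
For $0<\eta\le1$ and $y\ge1$,
\begin{gather}
\|f\|_\infty\le C_\eta\|f\|_{H^1}^{1-\eta}
\big(\|f\|_2\|f\|_{W^{1,4}}^2\big)^{\eta/3},\label{gn}\\
y^{1/2}\|f\|_4^2\le e\big(y\|f\|_2^2+\|f\|_r^2\big)
\quad\text{with } r=4+\log y.\label{hol}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{gn}, take $r=6/\eta-4$ and insert \eqref{sob} into the
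Gagliardo--Nirenberg inequality
$\|f\|_\infty\le C\|f\|_r^{r/(r+4)}\|f\|_{W^{1,4}}^{4/(r+4)}$. For \eqref{hol}, put
$\alpha=2/(r-2)$. H\"older's inequality gives
$y^{1/2}\|f\|_4^2\le y^{\alpha/2}(y^{1/2}\|f\|_2)^{1-\alpha}\|f\|_r^{1+\alpha}$,
and $y^{\alpha/2}\le e$.
\end{proof}

The following inequality of Beale--Kato--Majda type \cite{BKM,CL} is needed only
for $\nabla\rho$. We prove it with a weight borrowed from finite element theory
\cite{Nit}.

\begin{lemma}\label{bkm}
If $q>2$, $v\in W^{2,q}\cap H^1_n$ and $0<\delta\le e^{-2}$, then
\[
\|\nabla v\|_\infty\le C\|\cL v\|_\infty\log(1/\delta)
+C\delta^{1-2/q}\|v\|_{W^{2,q}}.
\]
\end{lemma}

\begin{proof}
Put the origin at any point of $\overline\Om$. Let $r=\log(1/\delta)$, and let
$\langle f\rangle$ be the mean of $|f|$ over $\Om\cap B_\delta$. By H\"older's
inequality and \eqref{sob}, $\langle f\rangle\le C\delta^{-1}\|f\|_2$ and
$\langle f\rangle\le C\sqrt r\|f\|_{H^1}$.

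Set $\ell=(\delta,x_1,x_2)$ and $f_j=\ell_j|\ell|^{-2}\cL v$. Then
$\cL v=\sum\ell_jf_j$ and $\|f_j\|_2\le C\sqrt r\|\cL v\|_\infty$. Let $c_j$ be the
mean of $f_j$ over $\Om$, and solve $\cL v_j=f_j-c_j$ in $H^1_n$. The field
$z=v-\sum\ell_jv_j\in H^1_n$ satisfies
$\cL z=\sum[\ell_jc_j-(\nabla\ell_j\cdot v_j,\nabla^\perp\ell_j\cdot v_j)]$. So
Lemma \ref{ell} gives
$\|z\|_{H^2}+\sum\|v_j\|_{H^1}\le C\sqrt r\|\cL v\|_\infty$, and
\[
\langle\nabla v\rangle\le\langle\nabla z\rangle
+C\sum\big(\langle v_j\rangle+\delta\langle\nabla v_j\rangle\big)
\le Cr\|\cL v\|_\infty .
\]
Morrey's inequality bounds $|\nabla v(0)|$ by
$\langle\nabla v\rangle+C\delta^{1-2/q}\|v\|_{W^{2,q}}$.
\end{proof}

We turn to local existence. If $q>2$, $\rho_0\in W^{1,q}$ and
$v\in L^1(0,T;W^{2,q}\cap H^1_n)$, the continuity equation with velocity $v$ is
solved uniquely by characteristics. The solution lies in $C([0,T];W^{1,q})$, and
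\begin{equation}\label{tr}
\frac{d}{dt}\|\nabla\rho\|_q\le
C\|\nabla v\|_\infty\|\nabla\rho\|_q+C\|\rho\|_\infty\|\nabla^2v\|_q .
\end{equation}
Fix $p>4$ and let
\[
E_T=L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p)\cap C([0,T];W^{2-2/p,p}).
\]
This space embeds compactly in $C([0,T];C^1(\overline\Om))$. We use Solonnikov's
theorem on linear parabolic systems (\cite{Sol}; \cite[Chapter VII, \S10]{LSU}) in
the following form. Let $\rho>0$ and $\lambda\ge0$ be H\"older continuous on
$\overline\Om\times[0,T]$, and let $u_0\in W^{2-2/p,p}$ satisfy \eqref{bc}. Then the
problem
\begin{equation}\label{lin}
\rho u_t-\mu\Delta u-(\mu+\lambda)\nabla\dv u=f,\qquad u(0)=u_0,
\end{equation}
with \eqref{bc} has a unique solution in $E_T$, and
\begin{equation}\label{mr}
\|u\|_{E_T}\le C\big(\|f\|_{L^p(\Om\times(0,T))}+\|u_0\|_{W^{2-2/p,p}}\big).
\end{equation}
The constant depends on the coefficients only through $\min\rho$ and their H\"older
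norms, and on $T$ only through an upper bound. (The complementing condition holds
because, in a half-plane, reflection reduces \eqref{bc} to the whole plane.)

We call a solution of \eqref{ns}--\eqref{bc} \emph{regular} on $[0,T]$ if
$0<\rho\in C([0,T];W^{1,p})$ and $u\in E_T$. It then solves \eqref{lin} with
$f=f(\rho,u)$, where
\[
f(\rho,v)=(\dv v)\nabla\lambda-\nabla P-\rho v\cdot\nabla v .
\]

\begin{lemma}\label{loc}
Let $\rho_0\in W^{1,p}$ with $\min\rho_0>0$, and let $u_0\in W^{2-2/p,p}$ satisfy
\eqref{bc}. There is a regular solution on an interval whose length depends only on
bounds for these two norms and for $1/\min\rho_0$. Every regular solution satisfies
$\sqrt t\,u_t\in L^2(0,T;H^1)$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $v\in E_T$ with $\|v\|_{E_T}\le M$, $v(0)=u_0$ and
$v\cdot n=0$ on $\partial\Om$. For $v\in\mathcal K$, let $\rho$ solve the continuity
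equation with velocity $v$, and let $u$ solve \eqref{lin} with $f=f(\rho,v)$. Take
$T$ small in terms of $M$. By \eqref{tr} and the bound $\|\rho_t\|_p\le C(M)$, the
quantities $1/\min\rho$, $\sup_t\|\rho\|_{W^{1,p}}$ and
$\|\rho\|_{C^{1/2}(\overline\Om\times[0,T])}$ are then bounded independently of
$M$, and $\|f\|_{L^p}\le C(M)T^{1/p}\le1$. So for large $M$, the map $v\mapsto u$
sends $\mathcal K$ into itself. The set $\mathcal K$ is convex and compact in
$C([0,T];C^1)$, and the map is continuous there by uniqueness for the linear
problems. Schauder's theorem gives a fixed point.

For a regular solution, $u$ and $\nabla u$ are bounded and
$\rho_t\in L^\infty(0,T;L^p)$. Take the difference quotient in time of the momentum
equation and test it with $u^h=(u(t+h)-u(t))/h$. This gives
$\frac d{dt}\|\sqrt\rho u^h\|_2^2+c\|u^h\|_{H^1}^2\le k_h$, with $k_h$ bounded in
$L^1(0,T-h)$. Multiply by $t$, integrate, and let $h\to0$.
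\end{proof}

\section{A priori estimates (I): upper bound of the density}\label{s3}

In this section and the next, $(\rho,u)$ is a regular solution on $[0,T]$. Here
$C$ and $c$ depend only on $\Om,\mu,\beta,\gamma$ and a bound for
$\|\rho_0\|_\infty+\|u_0\|_{H^1}$. Let $R\ge2$ be an upper bound for $\rho$ on
$\overline\Om\times[0,T]$. We write $f\lesssim g$ if $f\le CR^\kappa g$ for some
$\kappa$ depending only on $\beta$ and $\gamma$. Set
\begin{gather*}
K=R^{(\gamma-\beta)_+},\qquad V=(F,\omega),\qquad G=\|V\|_\infty,\\
Y=K+\int\Big(\frac{F^2}\nu+\mu\omega^2\Big),\qquad
A=\|\sqrt\rho\,\dot u\|_2,\qquad N=\|\dot u\|_{H^1}.
\end{gather*}
The momentum equation is
\begin{equation}\label{mom}
\rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad \omega|_{\partial\Om}=0 .
\end{equation}
The continuity equation and the definitions of $F$ and $\omega$ give
\begin{equation}\label{dots}
\begin{gathered}
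\dot F=\nu\dv\dot u+E,\qquad \dot\omega=\curl\dot u-\omega\dv u,\\
E=-\nu\,\partial_iu_j\partial_ju_i-\beta\lambda(\dv u)^2+\gamma P\dv u .
\end{gathered}
\end{equation}
By Lemma \ref{loc}, $\dot u\in L^2(\tau,T;H^1)$ and $V_t\in L^2(\tau,T;L^2)$ for
each $\tau>0$. Also, $Y$ is continuous on $[0,T]$. Extend $n$ to a $C^{1,1}$ field
on $\overline\Om$. Differentiating $u\cdot n=0$ along the flow gives
\begin{equation}\label{bdry}
\dot u\cdot n=-(u\cdot\nabla n)\cdot u\qquad\text{on }\partial\Om .
\end{equation}

\begin{lemma}
For every interval $I\subset[0,T]$ and every $r\in[2,p]$,
\begin{gather}
\|u\|_{H^1}^2+\int\frac{P^2}\nu\le CY,\qquad
\int_IY\,dt\le C(1+K|I|),\label{en}\\
\|V\|_2\lesssim Y^{1/2},\qquad
\|V\|_{W^{1,r}}\le C_r\big(\|\rho\dot u\|_r+Y^{1/2}\big).\label{V}
\end{gather}
\end{lemma}

\begin{proof}
Let $D=\int(\nu(\dv u)^2+\mu\omega^2)$. Testing \eqref{mom} with $u$ gives
\[
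\frac d{dt}\int\Big(\frac{\rho|u|^2}2+\frac P{\gamma-1}\Big)+D=0 ,
\]
so $\int P\le C$ and $\int_0^TD\,dt\le C$. Since $P/\nu\le CK$, we get
$\int P^2/\nu\le CK$. Hence $cY\le K+D\le CY$, and \eqref{en} follows from Lemma
\ref{ell}(i).

The first bound in \eqref{V} holds because $\nu\lesssim1$. Lemma \ref{ell}(ii)
gives $\|\nabla V\|_r\le C_r\|\rho\dot u\|_r$. By conservation of mass, the set
$\{\rho\le2\|\rho_0\|_\infty\}$ has measure at least $|\Om|/2$. The integral of
$|V|^2$ over this set is at most $CY$, and Poincar\'e's inequality completes the
proof.
\end{proof}

The next two lemmas are Hoff's estimates, in crude form.

\begin{lemma}\label{h1}
We have $Y'+2A^2\le CGY$.
\end{lemma}

\begin{proof}
Use $\frac d{dt}\int f=\int(\dot f+f\dv u)$, $\dot\nu=-\beta\lambda\dv u$ and
\eqref{dots} to get
\[
Y'=2\int(F\dv\dot u+\mu\omega\curl\dot u)
+\int\Big[\frac{2FE}\nu+\Big(1+\frac{\beta\lambda}\nu\Big)\frac{F^2}\nu\dv u
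-\mu\omega^2\dv u\Big].
\]
By \eqref{mom} and \eqref{bdry},
\[
\int(F\dv\dot u+\mu\omega\curl\dot u)=-A^2+\int_{\partial\Om}F\,\dot u\cdot n
\le-A^2+CG\|u\|_{H^1}^2 .
\]
The expression in square brackets is at most
$CG\big(|\nabla u|^2+(P^2+F^2)/\nu\big)$. Now apply \eqref{en}.
\end{proof}

\begin{lemma}\label{h2}
Let $\xi=((u\cdot\nabla n)\cdot u)n$, $w=\dot u+\xi$ and $B=\|\sqrt\rho\,w\|_2$.
Then
\[
|A-B|\lesssim Y,\qquad (B^2)'+cN^2\lesssim Y(A^2+Y^2).
\]
\end{lemma}

\begin{proof}
The first bound follows from $|\xi|\le C|u|^2$. Put $Q=Y^{1/2}(A+Y)$. We have
$\|V\|_4^2\le C\|V\|_2\|V\|_{H^1}$, and Lemma \ref{ell}(i) gives
$\|u\|_{W^{1,4}}\lesssim1+\|V\|_4$. So by \eqref{en} and \eqref{V},
\begin{equation}\label{Q}
\|V\|_4^2+\|u\|_{W^{1,4}}^2+\|V\|_{H^1}\|u\|_{H^1}+\|E\|_2+\|\xi\|_{H^1}
\lesssim Q .
\end{equation}

By \eqref{bdry}, $w\in H^1_n$. For fixed $\varphi\in H^1_n$, \eqref{mom} gives
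$\int\rho\dot u\cdot\varphi=-\int(F\dv\varphi+\mu\omega\curl\varphi)$.
Differentiating in time shows that $(\rho\dot u)_t$, and hence $(\rho w)_t$, lies
in $L^2(\tau,T;(H^1_n)')$. The chain rule and the continuity equation therefore give
\begin{align*}
\tfrac12(B^2)'&=\langle(\rho w)_t,w\rangle-\int\rho w\cdot(u\cdot\nabla w)\\
&=-\int(F_t\dv w+\mu\omega_t\curl w)-\int\rho\dot u\cdot(u\cdot\nabla w)
+\int\rho\dot\xi\cdot w .
\end{align*}
Insert \eqref{mom}, and put $w^\perp=(-w_2,w_1)$ and $X(z)=u\cdot\nabla z-u\dv z$.
Then
\begin{equation}\label{id}
\tfrac12(B^2)'=-\int(\dot F\dv w+\mu\dot\omega\curl w)
-\int\big(\nabla F\cdot X(w)+\mu\nabla\omega\cdot X(w^\perp)\big)
+\int\rho\dot\xi\cdot w .
\end{equation}

By \eqref{dots} and \eqref{Q}, both $\dot F-\nu\dv w$ and $\dot\omega-\curl w$ have
$L^2$ norm $\lesssim Q$. So the first term on the right of \eqref{id} is at most
$-c\|w\|_{H^1}^2+CR^\kappa Q\|w\|_{H^1}$.

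For the second term, note that
\[
\dv X(z)=\partial_iu_j\partial_jz_i-\dv u\dv z,\qquad
X(w)\cdot n=-(u\cdot\nabla n)\cdot w\quad\text{on }\partial\Om .
\]
Integrate by parts, first for $w\in H^2\cap H^1_n$ and then by density. Since
$\omega=0$ on $\partial\Om$, the term is bounded by
\[
C\int|V||\nabla u||\nabla w|+C\int_{\partial\Om}|F||u||w|\lesssim Q\|w\|_{H^1}.
\]

Finally, $|\dot\xi|\le C(|u||\dot u|+|u|^3)$, so the third term is
$\lesssim(\|u\|_4A+\|u\|_4^3)\|w\|_4\lesssim Q\|w\|_{H^1}$. The lemma follows from
Young's inequality and $N\le\|w\|_{H^1}+\|\xi\|_{H^1}$.
\end{proof}

To each $t_*\in(0,T]$ we attach a \emph{window} $J=[s,t_*]$. If $t_*\le2/K$, take
$s=0$. Otherwise let $s$ minimize $Y$ on $[t_*-2/K,\,t_*-1/K]$. By \eqref{en} and
the bounds on the data,
\begin{equation}\label{win}
Y(s)\le CK,\qquad \int_JY\,dt\le C,\qquad\text{and}\qquad
s=0\ \text{ or }\ |J|\ge1/K .
\end{equation}

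\begin{proposition}\label{key}
For every $\varepsilon>0$ and every window $J$, we have
$\int_JG\,dt\le C_\varepsilon R^{1+\varepsilon}$.
\end{proposition}

\begin{proof}
Let $\Phi=1+\int_JG\,dt$, which is finite for a regular solution. Divide the
inequality of Lemma \ref{h1} by $Y$ and integrate. As $Y(s)\le CK$ and $Y\ge K$,
\begin{equation}\label{log1}
\sup_J\log\frac YK+\int_J\frac{A^2}Y\,dt\le C\Phi .
\end{equation}
Since $\|\rho\dot u\|_2\le R^{1/2}A$, it follows from \eqref{V}, \eqref{win} and the
Cauchy--Schwarz inequality that
\begin{equation}\label{main}
\int_J\|V\|_{H^1}\,dt\le C(R\Phi)^{1/2}.
\end{equation}
In the remaining estimates any fixed power of $R$ is harmless.

Put $\sigma(t)=\int_s^tY\,dt'$, so that $\sigma\le C$, and let $W=Y^2+\sigma B^2$.
Lemmas \ref{h1} and \ref{h2} give $W'+c\sigma N^2\lesssim GY^2+YA^2+Y^3$. Hence
\[
(\log W)'+c\,\frac{\sigma N^2}W\lesssim G+\frac{A^2}Y+Y .
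\]
We have $W\ge K^2$. As $B^2$ is integrable, we also have
$\liminf_{t\downarrow s}W=Y(s)^2\le CK^2$. Integrate and use \eqref{log1}, together
with $\int_JY\sigma^{-1/2}dt=2\sigma(t_*)^{1/2}\le C$. This gives
\begin{equation}\label{log2}
\int_JH\,dt\lesssim\Phi,\qquad\text{where}\quad
H=\frac Y{\sqrt\sigma}+\frac{A^2}Y+\frac{\sigma N^2}W .
\end{equation}
By the definition of $H$,
\[
Y\le CH,\qquad A^2\le YH\le CH^2,\qquad
N^2\le H\Big(\frac{Y^2}\sigma+B^2\Big)\lesssim H^3 .
\]
Let $r=4+\log Y$. By \eqref{log1}, $r\lesssim\Phi$. Apply \eqref{V}, then
\eqref{hol} with $y=Y$ and $f=\rho\dot u$, and then \eqref{sob}:
\[
\|V\|_2\|V\|_{W^{1,4}}^2\lesssim Y^{1/2}\|\rho\dot u\|_4^2+Y^{3/2}
\lesssim YA^2+rN^2+Y^{3/2}\lesssim\Phi H^3 .
\]
So \eqref{gn} gives $G\le C_\eta\|V\|_{H^1}^{1-\eta}(R^\kappa\Phi^{1/3}H)^\eta$,
with $\kappa$ independent of $\eta$. By H\"older's inequality in time, \eqref{main}
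and \eqref{log2}, we obtain, with a larger $\kappa$,
\[
\Phi\le1+C_\eta(R\Phi)^{(1-\eta)/2}\big(R^\kappa\Phi^{4/3}\big)^\eta
\le C_\eta R^{1/2+\kappa\eta}\,\Phi^{1/2+\eta}.
\]
Thus $\Phi\le C_\eta R^{(1+2\kappa\eta)/(1-2\eta)}$ for $\eta<1/2$. Now take $\eta$
small.
\end{proof}

\begin{proposition}\label{dens}
If $\beta>1$ and $\gamma>1$, then $\rho\le C$ on $\overline\Om\times[0,T]$. The
constant does not depend on $T$ or on $\min\rho_0$.
\end{proposition}

\begin{proof}
Take $R=\max\rho=\rho(x_*,t_*)$. We may assume $R>2+2\|\rho_0\|_\infty$. Let
$J=[s,t_*]$ be the window of $t_*$, and let $\varrho(t)$ be the density along the
particle path through $(x_*,t_*)$. Let $[t_1,t_*]$ be the largest subinterval of
$J$ ending at $t_*$ on which $\varrho\ge R/2$. By \eqref{theta},
\[
\theta(R)-\theta(\varrho(t_1))+(R/2)^\gamma(t_*-t_1)\le\int_JG\,dt .
\]
If $\varrho(t_1)=R/2$, the left side is at least $cR^\beta$. Otherwise $t_1=s$, and
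$s>0$ because $\rho_0<R/2$. Then $t_*-t_1\ge1/K$ by \eqref{win}, and the left side
is at least $cR^\gamma/K=cR^{\min\{\beta,\gamma\}}$. In either case Proposition
\ref{key} gives
\[
R^{\min\{\beta,\gamma\}}\le C_\varepsilon R^{1+\varepsilon}.
\]
Choose $\varepsilon<\min\{\beta,\gamma\}-1$.
\end{proof}

\section{A priori estimates (II): lower and higher order ones}\label{s4}

From now on $R$ is the constant of Proposition \ref{dens}, so that $\lesssim$ means
$\le C$. Let $2<q\le p$. Constants may now depend also on $q$ and on an upper bound
for $T$.

\begin{lemma}\label{low}
With $g=1+\|\rho\dot u\|_q$, we have $\rho\ge C^{-1}\min\rho_0$ and
\begin{equation}\label{lo}
\sup_{0<t\le T}(Y+tA^2)
+\int_0^T\big(A^2+tN^2+G^{3/2}+g^{1+1/q}+tg^2\big)\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
At most $KT+1$ windows cover $[0,T]$, so $\int_0^TG\,dt\le C$. The lower bound for
$\rho$ follows because $|\dv u|\le C(1+G)$. Lemma \ref{h1} and Gronwall's inequality
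bound $\sup Y$ and $\int_0^TA^2dt$. Lemma \ref{h2}, multiplied by $t$, then bounds
$\sup tA^2$ and $\int_0^TtN^2dt$. The bound for $tg^2$ follows from $g\le C(1+N)$.

Fix $\vartheta$ with $1-2/q<\vartheta<(q-1)/(q+1)$. By H\"older's inequality and
\eqref{sob},
\[
\|\rho\dot u\|_q\le CA^{1-\vartheta}N^\vartheta
\le Ct^{-\vartheta/2}(A+\sqrt t\,N).
\]
The factor $t^{-\vartheta/2}$ lies in $L^{2(q+1)/(q-1)}(0,T)$ and the other factor
is bounded in $L^2(0,T)$. So $g$ is bounded in $L^{1+1/q}(0,T)$. Finally,
\eqref{gn} with $\eta=1$ gives $G^{3/2}\le C(1+\|\rho\dot u\|_4)$, and we apply the
last bound with $q=4$.
\end{proof}

\begin{proposition}\label{high}
The norms of $(\rho,u)$ in the spaces \eqref{class}, of $u$ in $L^2(0,T;H^2)$ and of
$(\rho u)_t$ in $L^2(0,T;L^2)$ are bounded by a constant which depends, in addition,
only on a bound for $\|\nabla\rho_0\|_q$.
\end{proposition}

\begin{proof}
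Let $y=e^2+\|\nabla\rho\|_q$. Since $\dv u=(F+P)/\nu$ and $\beta,\gamma>1$,
\begin{equation}\label{gd}
|\nabla\dv u|\le C|\nabla F|+C(1+|F|)|\nabla\rho| .
\end{equation}
By \eqref{V}, $G\le C\|V\|_{W^{1,q}}\le Cg$. Hence $\|\cL u\|_\infty\le Cg$, and
$\|u\|_{W^{2,q}}\le Cgy$ by Lemma \ref{ell}(i). Lemma \ref{bkm} with
$\delta^{1-2/q}=1/y$ gives $\|\nabla u\|_\infty\le Cg\log y$. So \eqref{tr} becomes
$y'\le Cgy\log y$, and $y\le C$ by \eqref{lo}.

Put $m=2q/(q-2)$. Using \eqref{gd} again, with $\|F\|_m\le C\|F\|_{H^1}$, we find
\[
\|u\|_{W^{2,q}}\le Cg,\qquad \|u\|_{H^2}\le C(1+A).
\]
As $u$ is bounded in $H^1$, it follows that
\begin{align*}
\|\rho_t\|_2&\le\|u\|_m\|\nabla\rho\|_q+C\|\nabla u\|_2\le C,\\
\|u_t\|_{H^1}&\le N+C\|u\|_{H^1}\|u\|_{W^{2,q}}\le N+Cg,\\
\|\sqrt\rho\,u_t\|_2+\|(\rho u)_t\|_2
&\le C\big(A+\|u\|_4\|\nabla u\|_4+\|u\|_{2m}^2\|\nabla\rho\|_q\big)\le C(1+A).
\end{align*}
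All the bounds now follow from \eqref{lo}.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s5}

\begin{proposition}\label{glob}
The data of Lemma \ref{loc} admit a solution that is regular on $[0,T]$ for every
$T<\infty$.
\end{proposition}

\begin{proof}
Suppose that a maximal regular solution ends at $T^*<\infty$. Apply Section
\ref{s4} with $q=p$. On $[T^*/2,T^*)$, the density is bounded below and bounded in
$W^{1,p}$, and $u$ is bounded in $H^2$. So $\rho_t$ is bounded in $L^p$, and $\rho$
is uniformly H\"older continuous. For every $\varepsilon>0$,
\[
\|f(\rho,u)\|_p\le C(1+\|\nabla u\|_\infty)
\le\varepsilon\|u\|_{W^{2,p}}+C_\varepsilon .
\]
Thus \eqref{mr} bounds $\|u(t)\|_{W^{2-2/p,p}}$ up to $T^*$. Lemma \ref{loc} then
continues the solution past $T^*$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\emph{Existence.} Take $p=\max\{q,5\}$. Choose smooth $\rho_0^k$, positive on
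$\overline\Om$, with $\rho_0^k\to\rho_0$ in $W^{1,q}$. Approximate $\dv u_0$ in
$L^2$ by smooth functions of mean zero, and $\curl u_0$ by functions in
$C_c^\infty(\Om)$. Lemma \ref{ell}(i) then gives $u_0^k\in W^{2,p}$ satisfying
\eqref{bc}, with $u_0^k\to u_0$ in $H^1$.

The solutions $(\rho^k,u^k)$ of Proposition \ref{glob} obey Propositions \ref{dens}
and \ref{high} uniformly in $k$. By the Aubin--Lions lemma, along a subsequence and
for every $T$, we have $\rho^k\to\rho$ uniformly, $u^k\to u$ in $L^2(0,T;H^1)$ and
weakly in $L^2(0,T;H^2)$, and $\rho^ku^k\rightharpoonup\rho u$ in $H^1(0,T;L^2)$.
The limit solves \eqref{ns}--\eqref{bc} and inherits the bounds. Since
$u\in L^1(0,T;W^{2,q})$, the continuity equation gives
$\rho\in C([0,T];W^{1,q})$.

\emph{Uniqueness.} We use the standard energy argument (compare \cite{Ger}). Let
$(\rho,u)$ and $(\tilde\rho,\tilde u)$ be solutions in the class \eqref{class} with
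the same data. Put $\varrho=\rho-\tilde\rho$, $v=u-\tilde u$ and
$I(t)=\int_0^t\|v\|_{H^1}^2dt'$. We have
$\varrho_t+\dv(\varrho u)=-\dv(\tilde\rho v)$, with
$\nabla u\in L^1(0,T;L^\infty)$ and $\|\dv(\tilde\rho v)\|_2\le C\|v\|_{H^1}$. Hence
\begin{equation}\label{dr}
\|\varrho(t)\|_2^2\le Ct\,I(t).
\end{equation}
The difference of the momentum equations is
\begin{multline*}
\rho(v_t+u\cdot\nabla v)-\nabla(\nu\dv v)-\mu\nabla^\perp\curl v\\
=-\rho v\cdot\nabla\tilde u-\varrho(\tilde u_t+\tilde u\cdot\nabla\tilde u)
+\nabla\big((\lambda-\tilde\lambda)\dv\tilde u-(P-\tilde P)\big).
\end{multline*}
Test it with $v$, and use $|\lambda-\tilde\lambda|+|P-\tilde P|\le C|\varrho|$:
\[
\frac d{dt}\|\sqrt\rho\,v\|_2^2+c\|v\|_{H^1}^2
\le C\|\nabla\tilde u\|_\infty\|\sqrt\rho\,v\|_2^2
+C\big(1+\|\tilde u_t\|_4^2+\|\nabla\tilde u\|_\infty^2\big)\|\varrho\|_2^2 .
\]
By \eqref{dr} and \eqref{class}, the right side is at most an integrable function of
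$t$ times $\|\sqrt\rho v\|_2^2+cI$. Moreover
$\int\rho|v|^2=\int(\rho u-\tilde\rho\tilde u-\varrho\tilde u)\cdot v\to0$ as
$t\to0$. Gronwall's inequality gives $I=0$, so $v=0$ and $\varrho=0$. \qed

\subsection{Proof of Theorem \ref{th2}}

Take $p=5$ and $u_0^k$ as above. Choose smooth $\rho_0^k\to\rho_0$ in $L^2$ with
$\inf\rho_0+1/k\le\rho_0^k\le\|\rho_0\|_\infty+1$. Proposition \ref{dens} and Lemma
\ref{low} hold uniformly in $k$. Together with \eqref{V} and
$\|\nabla u^k\|_r\le C_r(1+\|V^k\|_{H^1})$, they bound all the norms in
\eqref{wclass}. By \eqref{dots}, they also bound $V^k_t$ in $L^2(\tau,T;L^{4/3})$.
So, along a subsequence, $u^k\to u$ and $V^k\to V=(F,\omega)$ in
$L^2(\Om\times(0,T))$, while $\rho^k\rightharpoonup\rho$ and
$(\rho^k-\rho)^2\rightharpoonup\zeta$ weakly-$*$ in $L^\infty$. We show that
$\zeta=0$ by the usual renormalization argument \cite{Lions}.

The pair $(\rho,u)$ solves the continuity equation. By \cite{DL}, a bounded solution
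with $u\in L^2(0,T;H^1)$ satisfies $(\rho^2)_t+\dv(\rho^2u)=-\rho^2\dv u$ in $\Om$.
Since $u\cdot n=0$, Hardy's inequality allows us to remove a cutoff at the boundary,
and
\[
\int\rho^2(t)=\int\rho_0^2-\int_0^t\!\!\int\rho^2\dv u .
\]
With weak continuity in time, this gives $\rho\in C([0,T];L^r)$. Subtract this
identity from the one for $\rho^k$. Write $\dv u^k=d(\rho^k,F^k)$, where
$d(z,F)=(F+z^\gamma)/(2\mu+z^\beta)$, and use $F^k\to F$. For almost every $t$ we
get
\[
\int\zeta(t)=-\lim_{k\to\infty}\int_0^t\!\!\int
(\rho^k-\rho)(\rho^k+\rho)\,d(\rho^k,F).
\]
As $\beta,\gamma>1$, the product $(\rho^k+\rho)d(\rho^k,F)$ differs from
$2\rho\,d(\rho,F)$ by at most $C(1+|F|)|\rho^k-\rho|$. Since
$\rho^k-\rho\rightharpoonup0$, it follows that
\[
\int\zeta(t)\le C\int_0^t(1+\|F\|_\infty)\Big(\int\zeta\Big)\,dt' ,
\]
and so $\zeta=0$. Thus $\rho^k\to\rho$ strongly, $F=\nu\dv u-P$, and we may pass to
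the limit in the weak form of \eqref{ns} and \eqref{ic}. The boundary conditions
hold because $u\in L^\infty(0,T;H^1_n)$ and $\omega\in L^2(0,T;H^1_0)$. The bounds
\eqref{wclass} and the lower bound for $\rho$ pass to the limit. \qed

\end{document}
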